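\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\G}{\Gamma}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rH}{\overline{H}{}^1}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Per}{Per}
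\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\isom}{Isom}

\title{Direct products of graphically discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finitely generated group is \emph{graphically discrete} if every connected locally finite graph on which it acts geometrically has a compact-by-discrete automorphism group. We show that when a direct product of two finitely generated groups is a uniform lattice in a totally disconnected locally compact group, the factors lie in normal subgroups of a finite-index subgroup that commute modulo a compact normal subgroup. It follows that a direct product of graphically discrete groups is graphically discrete, as conjectured by Margolis--Shepherd--Stark--Woodhouse.
\end{abstract}

\maketitle

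\section{Introduction}

A finitely generated group is \emph{graphically discrete} if, for each of its proper cocompact actions on a connected locally finite graph $X$, the group $\Aut(X)$ has a compact open normal subgroup. Any other group acting properly and cocompactly on such a graph is then virtually isomorphic to the first. Margolis--Shepherd--Stark--Woodhouse \cite{mssw} introduced this notion as a way to pass from a common geometry for two groups to an algebraic relation between them.

Virtually nilpotent groups \cite{trofimov}, fundamental groups of closed hyperbolic manifolds \cite{furman,bfs}, and non-exceptional mapping class groups \cite{kida} are graphically discrete. Non-abelian free groups are not. The property is delicate, since it need not pass to finite-index subgroups \cite{mssw}. Nevertheless, Margolis--Shepherd--Stark--Woodhouse conjecture that it is preserved by direct products \cite[Section 1]{mssw}. They prove this when both factors are non-elementary hyperbolic, and they list it as open even when one factor is $\Z$. The case of a finite factor is recorded by Hu \cite{hu}.

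We prove the conjecture in full.

\begin{thm}\label{thm:main}
Let $\G_1$ and $\G_2$ be finitely generated groups. Then these two conditions are equivalent.
\begin{enumerate}
\item The groups $\G_1$ and $\G_2$ are graphically discrete.
\item The group $\G_1\times\G_2$ is graphically discrete.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:main} follows from a splitting theorem in which the factors are arbitrary finitely generated groups. We abbreviate ``totally disconnected locally compact'' to \emph{tdlc}.

\begin{thm}\label{thm:split}
Let $\Lambda=\G_1\times\G_2$ be a finitely generated uniform lattice in a tdlc group $G$. There are a finite-index open subgroup $G_0\le G$ containing $\Lambda$, closed normal subgroups $N_1,N_2,W$ of $G_0$, and finitely generated central subgroups $C_i\le\G_i$ such that:
\begin{enumerate}
\item $W$ is compact and $[N_1,N_2]\le W$;
\item $\G_1\times C_2$ is a uniform lattice in $N_1$, and $C_1\times\G_2$ is a uniform lattice in $N_2$.
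\end{enumerate}
\end{thm}

None of $G_0$, $W$ and $C_i$ can be omitted; see Remark~\ref{rem:sharp}. When the centers are finite, the ambient group is a product up to finite index and compact error.

\begin{corollary}\label{cor:product}
Suppose in addition that $\G_1$ and $\G_2$ have finite center. Then there are tdlc groups $G_i$ and homomorphisms $\rho_i:\G_i\to G_i$, each with finite kernel and with image a uniform lattice, such that $\rho_1\times\rho_2$ extends to a continuous homomorphism $G_0\to G_1\times G_2$ with compact kernel and closed cocompact image.
\end{corollary}

Earlier theorems that recognize a product structure rely on some form of negative curvature in the factors. This is so for the quasi-isometric de Rham theorem of Kapovich--Kleiner--Leeb \cite{kkl} and for the measure equivalence theorems of Monod--Shalom \cite{monodshalom}. The structure theorem of Bader--Furman--Sauer \cite{bfs} for lattice envelopes excludes direct products by hypothesis. The closest result without curvature assumptions is due to Le Boudec \cite{leboudec}, who proves that a finitely generated nilpotent subgroup of a tdlc group with cobounded normalizer normalizes a compact open subgroup. His result applies to a nilpotent direct factor of a lattice. Theorem~\ref{thm:split} applies equally to amenable groups, torsion groups, and groups that are not finitely presented.

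\subsection{Method of Proof}

By a theorem of Reid \cite{reid}, the factor $\G_1$ lies in an open subgroup of $G$ that is smallest up to finite index, called its \emph{reduced envelope}. Most of the work goes into showing that this subgroup meets $\G_2$ in a virtually abelian group (Theorem~\ref{thm:fill}). We do so by taking reduced envelopes three times, alternating between the factors.

The first two steps use Shalom's results on reduced cohomology \cite{shalom00,shalom04}, and they reduce the problem to factors with property~(T). Conditions on reduced cohomology were applied to envelopes of solvable groups in \cite{leboudec}.

For the third step we attach a contraction group to a sample path of a random walk on a Kazhdan factor. The model is the contraction group of a single automorphism, studied by Baumgartner--Willis \cite{baumgartnerwillis} using the tidy subgroups of Willis \cite{willis}. Single elements do not suffice here, because the factors may be torsion groups. Property~(T) makes the random contraction group non-trivial with positive probability. It also gives a density statement, through a version of the thickening argument of Margulis \cite{margulis}, which forces every conjugate of the other factor to normalize the contraction group. Together these facts show that the other factor is finite.

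\subsection{Generalizations}

By induction, Theorem~\ref{thm:main} holds for any finite number of factors. It also has consequences for actions on spaces other than graphs. Suppose a finite product of graphically discrete groups has no infinite commensurated subgroup that is free abelian of finite rank, or that is a uniform lattice in a connected semisimple Lie group with finite center. By Theorem~\ref{thm:main} and a theorem of Margolis \cite{margolis} (see \cite[Section 1]{mssw}), the product is then \emph{action rigid}: every finitely generated group acting geometrically on the same proper metric space is virtually isomorphic to it.

Theorem~\ref{thm:split} fails for general locally compact groups, as the lattice $D_\infty\times D_\infty\le\isom(\R^2)$ shows. We do not treat non-uniform lattices.

\section{Preliminaries}

\subsection{Lattices and actions on graphs}

For background on locally compact groups, see \cite{cdlh}.

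\begin{notation}
A subset of a locally compact group $G$ is \emph{bounded} if its closure is compact. A subgroup $H$ is \emph{cobounded} if $G=KH$ for a compact set $K$. A \emph{uniform lattice} is a discrete cobounded subgroup. We write $[g,h]=ghg^{-1}h^{-1}$.
\end{notation}

We use the following standard facts without comment. Let $\Lambda$ be a finitely generated uniform lattice in a tdlc group $G$. Then $G$ is compactly generated, and every open subgroup containing $\Lambda$ has finite index. If $O\le G$ is open, then $\Lambda\cap O$ is a uniform lattice in $O$, and it is finitely generated if $O$ is compactly generated. If $N$ is a closed normal subgroup and $\Lambda\cap N$ is cocompact in $N$, then the image of $\Lambda$ in $G/N$ is a uniform lattice.

\begin{notation}\label{nota:cocycle}
Given a uniform lattice $\Lambda\le G$, let $m$ be the invariant probability measure on $\Omega=G/\Lambda$. Fix a Borel section $\phi:\Omega\to G$ with bounded image, and set
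\[ c(g,\omega)=\phi(g\omega)^{-1}g\,\phi(\omega)\in\Lambda. \]
Then $c(gh,\omega)=c(g,h\omega)c(h,\omega)$, and $c$ takes finitely many values on $K\times\Omega$ for each compact $K\subseteq G$.
\end{notation}

The next lemma is essentially contained in \cite[Section 3]{mssw}.

\begin{lemma}\label{lem:gd}
For a finitely generated group $\G$, these conditions are equivalent.
\begin{enumerate}
\item $\G$ is graphically discrete.
\item If $G$ is tdlc and $\G\to G$ has finite kernel and image a uniform lattice, then $G$ has a compact open normal subgroup.
\item Every tdlc group containing $\G$ as a uniform lattice has a compact open normal subgroup.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (1), and let $G$ be as in (2). Then $G$ acts continuously, properly and cocompactly on a connected locally finite graph $X$, namely a Cayley--Abels graph. The preimage in $G$ of a compact open normal subgroup of $\Aut(X)$ is compact, open and normal. So (2) holds, and (3) is a special case.

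Assume (3), and let $\G$ act properly and cocompactly on $X$. Let $n$ be a common multiple of the orders of the vertex stabilizers. There is a free $\G$-set with an equivariant $n$-to-one map onto the vertex set $VX$. It gives an embedding of $\G$ as a uniform lattice in $\Sym(n)^{VX}\rtimes\Aut(X)$. A compact open normal subgroup of this group projects to one of $\Aut(X)$.
\end{proof}

\subsection{Bounded conjugacy classes and local ellipticity}

\begin{notation}
Let $B(G)$ be the subgroup of elements of $G$ whose conjugacy class is bounded. Let $\Per(G)$ be the set of elements that generate a bounded subgroup.
\end{notation}

If $G$ is a compactly generated tdlc group, then $B(G)$ is closed, by work of Trofimov and M\"oller \cite{moller}. Combining this with U\v{s}akov's structure theorem for compactly generated groups with bounded conjugacy classes gives the following statement.

\begin{thm}\cite{usakov,grossermoskowitz,moller}\label{thm:usakov}
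Let $G$ be a compactly generated tdlc group, and let $J$ be the closed subgroup generated by a bounded conjugation-invariant set. Then $\Per(J)$ is a compact open subgroup of $J$, and $J/\Per(J)$ is free abelian of finite rank.
\end{thm}

\begin{corollary}\label{cor:usakov}
Let $G$ be a compactly generated tdlc group.
\begin{enumerate}
\item A compact subgroup with cobounded normalizer lies in a compact normal subgroup of~$G$.
\item Let $H\le G$ be a finitely generated group with property~{\rm(T)}, not necessarily closed. If $H\subseteq K\,C_G(H)$ for a compact set $K$, then $H$ is bounded.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), apply Theorem~\ref{thm:usakov} to the union of the conjugates of the compact subgroup. This union lies in $\Per(J)$, so $J=\Per(J)$. For (2), the $H$-conjugates of any $h\in H$ lie in $KhK^{-1}$. So Theorem~\ref{thm:usakov} applies inside $\overline H$, with $J=\overline H$. The discrete free abelian group $J/\Per(J)$ is a quotient of $H$, and hence is trivial.
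\end{proof}

A locally compact group is \emph{locally elliptic} if every compact subset generates a bounded subgroup. By Platonov \cite{platonov} (see \cite[Section 4.D]{cdlh}), this property is closed under extensions, and every locally compact group has a largest closed normal locally elliptic subgroup, its \emph{locally elliptic radical}.

\begin{lemma}\label{lem:elliptic}
If an increasing union $D$ of compact subgroups is dense in a tdlc group $G$, then $G$ is locally elliptic.
\end{lemma}
\begin{proof}
Let $K$ be a compact open symmetric set containing $1$. Since $G=DK$, there is a finite set $F\subseteq D$ with $K^2\subseteq FK$. Hence $\langle K\rangle\subseteq\langle F\rangle K$, which is bounded.
\end{proof}

\subsection{The reduced envelope}

\begin{defn}
Let $H$ be a subgroup of a tdlc group $G$. The \emph{discrete residual} $\Res_G(H)$ is the intersection of the open subgroups normalized by $H$. We say $H$ \emph{fills} $G$ if every open subgroup containing a finite-index subgroup of $H$ has finite index in $G$. A \emph{reduced envelope} of $H$ is an open subgroup of $G$ that contains $H$ and is filled by $H$.
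\end{defn}

Any two reduced envelopes of $H$ are commensurable.

\begin{thm}\cite[Theorems 1, 2 and 7]{reid}\label{thm:reid}
Let $H$ be a finitely generated subgroup of a tdlc group $G$, and let $R=\Res_G(H)$.
\begin{enumerate}
\item $H$ has a compactly generated reduced envelope $E=HRU$, where $U$ is a compact open subgroup. The group $R$ is normal in $E$, and $E/R$ has a base of identity neighborhoods consisting of compact open normal subgroups.
\item If $K$ is a closed subgroup normalized by $H$, and $H$ acts distally on $G/K$, then $R\le K$.
\item $R$ has no proper relatively open subgroup normalized by $H$.
\end{enumerate}
\end{thm}

Reid's theorem yields a form of the Mautner phenomenon.

\begin{lemma}\label{lem:mautner}
Let $H$ be a finitely generated subgroup of a tdlc group $G$. In a unitary representation of $G$, each $H$-fixed vector is a limit of vectors fixed by open subgroups containing~$H$.
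\end{lemma}
\begin{proof}
Let $\xi$ be fixed by $H$, and let $K$ be its stabilizer in $G$. The map $gK\mapsto g\xi$ is continuous, injective and $H$-equivariant, and $H$ acts isometrically on the target. So $H$ acts distally on $G/K$, and $R$ fixes $\xi$ by Theorem~\ref{thm:reid}(2). The group $E/R$ acts on the $R$-fixed vectors. The average of $\xi$ over a small compact open normal subgroup $V/R$ of $E/R$ is close to $\xi$ and is fixed by $HV$.
\end{proof}

\begin{lemma}\label{lem:envelope}
Let $\Lambda=\G_1\times\G_2$ be a finitely generated uniform lattice in a tdlc group $G$, and let $E$ be a reduced envelope of $\G_1$. Then $\G_1\times(\G_2\cap E)$ is a finitely generated uniform lattice in $E$. The commensurator of $E$ is a finite-index open subgroup of $G$ containing $\Lambda$.
\end{lemma}
\begin{proof}
We have $\Lambda\cap E=\G_1\times(\G_2\cap E)$, and $E$ is compactly generated. Since $\G_1$ is normal in $\Lambda$, each $\Lambda$-conjugate of $E$ is a reduced envelope of $\G_1$. So the commensurator of $E$ contains both $E$ and $\Lambda$.
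\end{proof}

\section{Construction of a Kazhdan factor}

\subsection{Background: Reduced cohomology}

For a unitary representation $\cH$ of a compactly generated locally compact group $G$, let $\rH(G,\cH)$ be the space of continuous cocycles modulo the closure of the coboundaries, in the topology of uniform convergence on compact sets. This is a Hausdorff topological vector space. A cocycle is trivial in it exactly when the associated affine action has almost fixed points. See \cite{bhv} for background.

\begin{thm}\cite[Theorems 6.1 and 3.1]{shalom00}\label{thm:shalom}
Let $\G$, $\G_1$ and $\G_2$ be finitely generated groups.
\begin{enumerate}
\item $\G$ has property~{\rm(T)} if and only if $\rH(\G,\cH)=0$ for every unitary representation $\cH$.
\item For a unitary representation $\cH$ of $\G_1\times\G_2$,
\[ \rH(\G_1\times\G_2,\cH)\cong\rH(\G_1,\cH^{\G_2})\oplus\rH(\G_2,\cH^{\G_1}). \]
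\end{enumerate}
\end{thm}

Let $\Lambda$ be a uniform lattice in $G$ that acts by affine isometries on a Hilbert space $\cH$. The \emph{induced action} is the action of $G$ by left translation on the locally square-integrable maps $F:G\to\cH$ with $F(g\lambda)=\lambda^{-1}\cdot F(g)$ for $\lambda\in\Lambda$. Its linear part is the induced representation $\Ind\cH$. The next lemma is well known.

\begin{lemma}\label{lem:induction}
Let $\Lambda$ be a finitely generated uniform lattice in a tdlc group $G$. Then the restriction maps $\rH(G,\cH)\to\rH(\Lambda,\cH)$ and the induction maps $\rH(\Lambda,\cH)\to\rH(G,\Ind\cH)$ are injective.
\end{lemma}
\begin{proof}
Suppose $G$ acts affinely and the points $v_n$ are almost fixed by $\Lambda$. Then the points $\int_\Omega\phi(\omega)\cdot v_n\,dm(\omega)$ are almost fixed by $G$, because $g\phi(\omega)=\phi(g\omega)c(g,\omega)$.

Suppose the maps $F_n$ are almost fixed in an induced action. After averaging, we may assume that they are fixed by a compact open subgroup $U$. For $\lambda\in\Lambda$, the map $\lambda F_n-F_n$ tends to zero in norm, and on $U\cap\lambda U\lambda^{-1}$ it has the constant value $\lambda\cdot F_n(1)-F_n(1)$. So the points $F_n(1)$ are almost fixed by $\Lambda$.
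\end{proof}

\begin{defn}\cite{shalom04}
A finitely generated group $\G$ has \emph{property $H_F$} if every unitary representation $\cH$ with $\rH(\G,\cH)\ne0$ has a non-zero vector with finite orbit.
\end{defn}

Property~(T) implies property $H_F$.

\subsection{The complement of a filling factor}

\begin{prop}\label{prop:HF}
Let $\Lambda=\G_1\times\G_2$ be a finitely generated uniform lattice in a tdlc group $G$, and suppose $\G_1$ fills $G$.
\begin{enumerate}
\item The group $\G_2$ has property $H_F$.
\item If $\G_1$ has property $H_F$, then $\G_2$ has property~{\rm(T)}.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $E$ be a reduced envelope of $\G_2$. By Lemma~\ref{lem:envelope}, we may pass to a finite-index open subgroup and assume that $G$ commensurates $E$. Let $\cH$ be a unitary representation of $\G_2$ in which no non-zero vector has finite orbit, and let $\G_1$ act trivially on $\cH$.

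Suppose $F\in\Ind\cH$ is fixed by an open subgroup $O$ that contains $\G_1$ or $\G_2$. In either case $O$ contains a finite-index subgroup of $E$. So for each $g\in G$, the group $g^{-1}Og$ contains a finite-index subgroup of $\G_2$. The map $F$ is constant on the cosets $Og$, so $F(g)$ is fixed by $\Lambda\cap g^{-1}Og$. Hence $F=0$.

By Lemma~\ref{lem:mautner}, neither $\G_1$ nor $\G_2$ fixes a non-zero vector of $\Ind\cH$. Theorem~\ref{thm:shalom}(2) gives $\rH(\Lambda,\Ind\cH)=0$. By Lemma~\ref{lem:induction}, $\rH(G,\Ind\cH)=0$, and so $\rH(\Lambda,\cH)=0$. Thus $\rH(\G_2,\cH)=0$.

(2) We first show that $\Hom(\G_2,\C)=0$. For each open subgroup $O\ge\Lambda$, regard $\ell^2(G/O)$ as a subspace of $L^2(G/\Lambda)$. Let $\cH_0$ be the closure of the directed union of these subspaces, and let $\cH_1$ be its orthogonal complement.

No non-zero vector of $\cH_1$ has a finite $\G_1$-orbit. Otherwise, since $\G_1$ fills $G$, Lemma~\ref{lem:mautner} would give a non-zero vector of $\cH_1$ fixed by a finite-index open normal subgroup $O'$ of $G$. Such a vector lies in $\ell^2(G/O'\Lambda)\subseteq\cH_0$, which is impossible. Property $H_F$ for $\G_1$ and Theorem~\ref{thm:shalom}(2) now give $\rH(\Lambda,\cH_1)=0$. Hence $\rH(G,\cH_1)=0$.

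Consider the injective induction map
\[ I:\Hom(\Lambda,\C)=\rH(\Lambda,\C)\longrightarrow\rH(G,L^2(G/\Lambda))=\rH(G,\cH_0). \]
Let $\cE\le\Hom(\Lambda,\C)$ be the subspace of homomorphisms that extend continuously to an open subgroup containing $\Lambda$. By Shapiro's lemma for a finite-index subgroup, a cocycle $G\to\ell^2(G/O)$ is cohomologous to one induced from a continuous homomorphism $\tau:O\to\C$. The affine space induced from $\tau$ is a $G$-invariant subspace of the one induced from $\tau|_\Lambda$. So the class of this cocycle in $\rH(G,\cH_0)$ is $I(\tau|_\Lambda)$.

Every cocycle $G\to\cH_0$ is the limit of its projections to the subspaces $\ell^2(G/O)$. Therefore $I(\cE)$ is dense in $\rH(G,\cH_0)$. It is finite-dimensional, hence closed, and the injectivity of $I$ gives $\cE=\Hom(\Lambda,\C)$.

A homomorphism $\Lambda\to\C$ that vanishes on $\G_1$ therefore extends continuously to an open subgroup of $G$. The extension vanishes on compact subgroups, so its kernel is open. The kernel contains $\G_1$, so it has finite index, and the homomorphism is zero.

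The same argument applies to each finite-index subgroup of $\G_2$ in place of $\G_2$. It follows that $H^1(\G_2,\cH)=0$ for every unitary representation $\cH$ with finite image. Every unitary representation of $\G_2$ is a Hilbert sum of representations with finite image and a representation in which no non-zero vector has finite orbit. By (1), all summands have vanishing reduced cohomology, and hence so does the sum. Theorem~\ref{thm:shalom}(1) completes the proof.
\end{proof}

\section{Construction of a random contraction group}

\subsection{Subgroups along a sample path}

\begin{notation}\label{nota:walk}
Until Subsection~\ref{subsec:kazhdan}, let $G$ be a second countable tdlc group with left Haar measure $\mu$. Let $H$ be a finitely generated group with property~(T), equipped with a homomorphism to $G$ that we suppress from the notation. Since $H$ has finite abelianization, conjugation by $H$ preserves $\mu$.

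Fix a finite symmetric generating set $S$ of $H$ containing $1$, and let $P=\frac1{|S|}\sum_{s\in S}s$. By property~(T), there is $\kappa\in(0,1)$ such that $\|P\|\le\kappa$ in every unitary representation of $H$ without non-zero fixed vectors.

Let $\bs=(s_1,s_2,\dots)$ be a sequence of independent uniformly distributed elements of $S$, and set $a_0=1$ and $a_n=s_1\cdots s_n$. We write $\Prb$ and $\E$ for probability and expectation. The shift $\sigma\bs=(s_2,s_3,\dots)$ preserves $\Prb$.
\end{notation}

\begin{construction}
For a compact open subgroup $V\le G$ and an interval $I$ of non-negative integers, set
\[ V_I=V_I(\bs)=\bigcap_{n\in I}a_nVa_n^{-1}
\qquad\text{and}\qquad
V^+(\bs)=\bigcup_{n\ge0}V_{[n,\infty)}. \]
Then $V_I(\sigma^j\bs)=a_j^{-1}V_{I+j}(\bs)\,a_j$ and $V^+(\sigma^j\bs)=a_j^{-1}V^+(\bs)\,a_j$. The \emph{contraction group} of $\bs$ is
\[ \Con(\bs)=\bigcap_V\overline{V^+(\bs)}, \]
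where $V$ ranges over the compact open subgroups of $G$.
\end{construction}

If $C\subseteq G$ is closed, then by compactness $V_{[n,\infty)}$ meets $C$ if and only if $V_{[n,k]}$ meets $C$ for every $k\ge n$. So the condition that $V^+(\bs)$ meets $C$ defines a Borel event.

\begin{lemma}\label{lem:con}
The group $\Con(\bs)$ is closed and locally elliptic. It is normalized by the centralizer of $H$ in $G$, and by $U^+(\bs)$ for every compact open subgroup $U$.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:elliptic}. If $b$ centralizes $H$, then $bV^+(\bs)b^{-1}=(bVb^{-1})^+(\bs)$, so $b$ normalizes $\Con(\bs)$. In the definition of $\Con(\bs)$ it suffices to let $V$ range over the open normal subgroups of $U$. For such $V$, the group $U_{[n,\infty)}$ normalizes $V_{[k,\infty)}$ for all $k\ge n$, and so it normalizes $V^+(\bs)$.
\end{proof}

The next lemma is our substitute for the product decomposition of a tidy subgroup. The set $V_{[0,n]}V_{[n,\infty)}$ lies in $a_nVa_n^{-1}$, so
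\[ \delta_n(V)=\log\mu(V)-\log\mu\bigl(V_{[0,n]}V_{[n,\infty)}\bigr) \]
is a non-negative random variable.

\begin{lemma}\label{lem:product}
For every compact open subgroup $V$, we have $\E\,\delta_n(V)=o(n)$.
\end{lemma}
\begin{proof}
Let $i_k=[V_{[1,k]}:V_{[0,k]}]$, which is the size of the orbit of the trivial coset in $G/V$ under $V_{[1,k]}$. The sequence $i_k$ is non-increasing and is bounded independently of $\bs$. By compactness, it is eventually equal to $i_\infty=[V_{[1,\infty)}:V_{[0,\infty)}]$. So $h_k=\E\log i_k$ converges to $h_\infty=\E\log i_\infty$.

The set $V_{[0,n]}V_{[n,\infty)}$ is a union of $[V_{[n,\infty)}:V_{[0,\infty)}]$ cosets of $V_{[0,n]}$ in the compact group $V_{[n,n]}$, which has measure $\mu(V)$. Hence
\[ \delta_n(V)=\sum_{j=0}^{n-1}\Bigl(\log[V_{[j+1,n]}:V_{[j,n]}]-\log[V_{[j+1,\infty)}:V_{[j,\infty)}]\Bigr). \]
Since $\sigma$ preserves $\Prb$, the expectation is $\sum_{k=1}^n(h_k-h_\infty)=o(n)$.
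\end{proof}

\subsection{Non-triviality and density}

\begin{lemma}\label{lem:nontrivial}
If $H$ normalizes no compact open subgroup of $G$, then $\Con(\bs)\neq\{1\}$ with positive probability.
\end{lemma}
\begin{proof}
Fix a compact open subgroup $U$, and normalize $\mu(U)=1$. Let $H$ act on $L^2(G)$ by conjugation. We claim that $\one_U$ is orthogonal to the $H$-fixed vectors.

If the indices $[U:U\cap hUh^{-1}]$, for $h\in H$, were bounded, then by the theorem of Bergman--Lenstra \cite{bergmanlenstra} there would be an $H$-invariant subgroup commensurable with $U$. Its closure would be compact and open, contrary to hypothesis. So there are $g_k\in H$ with $\mu(U\cap g_kUg_k^{-1})\to0$. Each left coset of $U$ meets $g_kUg_k^{-1}$ in a set of measure at most $\mu(U\cap g_kUg_k^{-1})$. Thus the unit vectors $g_k\cdot\one_U$ tend weakly to zero, and the claim follows.

Consequently $\E\,\mu(U\cap a_nUa_n^{-1})=\langle P^n\one_U,\one_U\rangle\le\kappa^n$, and Jensen's inequality gives
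\begin{equation}\label{eq:drift}
\E\bigl[-\log\mu(U_{[0,n]})\bigr]\ge n\log(1/\kappa).
\end{equation}

Let $C=\bigcup_{s\in S}sUs^{-1}\setminus U$, a compact set not containing $1$. Choose $d\ge2$ with $[sUs^{-1}:sUs^{-1}\cap U]\le d$ for all $s\in S$. For an open subgroup $V\le U$, let $\cC_V$ be the event that $V^+(\bs)$ meets $C$. Put $A=V_{[n,\infty)}$. Then
\[ [A:A\cap U_{[0,n]}]=\prod_{j=0}^{n-1}[A\cap U_{[j+1,\infty)}:A\cap U_{[j,\infty)}], \]
and each factor is at most $d$. If the $j$th factor is not $1$, then some $g\in A\cap a_{j+1}Ua_{j+1}^{-1}$ lies outside $a_jUa_j^{-1}$. In that case $a_j^{-1}ga_j\in C\cap V^+(\sigma^j\bs)$, so $\sigma^j\bs\in\cC_V$. Therefore
\[ \E\log[A:A\cap U_{[0,n]}]\le n\,\Prb(\cC_V)\log d. \]
On the other hand,
\[ [A:A\cap U_{[0,n]}]\,\mu(U_{[0,n]})=\mu(U_{[0,n]}A)\ge\mu(V_{[0,n]}A)=\mu(V)e^{-\delta_n(V)}. \]
Take logarithms and expectations, divide by $n$, and let $n\to\infty$. By \eqref{eq:drift} and Lemma~\ref{lem:product}, we obtain $\Prb(\cC_V)\ge\log(1/\kappa)/\log d$.

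This bound does not depend on $V$. Let $V$ run through a decreasing sequence that forms a base of identity neighborhoods. The events $\cC_V$ decrease, so their intersection has positive probability. On this intersection the compact sets $C\cap\overline{V^+(\bs)}$ are nested and non-empty, so $\Con(\bs)$ meets $C$.
\end{proof}

The proof of the next lemma compares Lemma~\ref{lem:product} with an exponential estimate of the kind used for random walks on expanders \cite{aks}.

\begin{lemma}\label{lem:dense}
Suppose $H$ lies in a uniform lattice $\Lambda\le G$ and acts ergodically on $(\Omega,m)$. Then for every compact open subgroup $U$, the set $U^+(\bs)\Lambda$ is almost surely dense in $G$.
\end{lemma}
\begin{proof}
Let $\omega_0\in\Omega$ be the trivial coset, which is fixed by $H$. The orbits in $\Omega$ of the open subgroups $V\le U$ form a countable base for the topology. So it suffices to fix $V$ and a $V$-orbit $O$, and to show that the event
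\[ \cB=\{\bs\mid V^+(\bs)\,\omega_0\cap O=\emptyset\} \]
is null. Suppose instead that $\beta=\Prb(\cB)>0$. Define constants $t_0,\theta,\eta>0$ by
\[ t_0=\tfrac14\sqrt{m(O)},\qquad \theta^2=1-t_0^2\min\{1-\kappa^2,\beta/4\},\qquad \theta=e^{-2\eta}. \]
Choose $r\ge1$ and an event $\cB'$, depending only on $s_1,\dots,s_r$, with $\Prb(\cB\,\triangle\,\cB')\le\min\{\beta/2,\eta/4\}$. Set
\[ Y_k(\bs,\omega)=\#\{0\le i<k\mid \sigma^{ir}\bs\in\cB'\text{ and }a_{ir}^{-1}\omega\in O\}. \]
We estimate $p_k=(\Prb\times m)(Y_k\le\eta k)$ in two ways.

\emph{An upper bound.} Define an operator $T$ on $L^2(\Omega)$ by
\[ Tf(\omega)=\E\Bigl[e^{-\one_{\cB'}(\bs)\one_O(\omega)}f(a_r^{-1}\omega)\Bigr]. \]
We claim that $\|T\|\le\theta$. Since $|Tf|\le T|f|$, it is enough to consider $f\ge0$ with $\|f\|=1$. Let $t=\|f-\int f\,dm\|$, so that $\int f\,dm=\sqrt{1-t^2}$. As $0\le Tf\le P^rf$, ergodicity gives
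\[ \|Tf\|^2\le1-(1-\kappa^2)t^2, \]
which is at most $\theta^2$ if $t\ge t_0$.

Suppose $t\le t_0$. Since $\Prb(\cB')\ge\beta/2$, the Cauchy--Schwarz inequality gives $(Tf)^2\le(1-\frac\beta4\one_O)P^r(f^2)$. Also $\int P^r(f^2)\,dm=1$ and $P^r(f^2)\ge(P^rf)^2$. Therefore
\[ \|Tf\|^2\le1-\tfrac\beta4\|\one_OP^rf\|^2,
\qquad\text{while}\qquad
\|\one_OP^rf\|\ge\sqrt{m(O)(1-t^2)}-t\ge t_0. \]
This proves the claim.

Disjoint blocks of $r$ steps are independent, so $\E\,e^{-Y_k(\bs,\omega)}=T^k\one(\omega)$. By Markov's inequality,
\begin{equation}\label{eq:upper}
p_k\le e^{\eta k}\theta^k=e^{-\eta k}.
\end{equation}

\emph{A lower bound.} Let $n=kr$ and $A_n=V_{[0,n]}V_{[n,\infty)}\,\omega_0$. The set $a_n^{-1}A_n$ is the image, under the orbit map $V\to V\omega_0$, of a compact set of relative measure $e^{-\delta_n(V)}$ in $V$. Hence $m(A_n)\ge m(V\omega_0)e^{-\delta_n(V)}$. By Lemma~\ref{lem:product} and Markov's inequality, for large $k$ we have $m(A_n)\ge e^{-\eta k/2}$ with probability at least $3/4$.

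Let $\omega=yx\omega_0$ with $y\in V_{[0,n]}$ and $x\in V_{[n,\infty)}$. For $0\le j\le n$,
\[ a_j^{-1}\omega=(a_j^{-1}ya_j)(a_j^{-1}xa_j)\,\omega_0\in V\cdot V^+(\sigma^j\bs)\,\omega_0. \]
Since $O$ is $V$-invariant, $a_j^{-1}\omega\in O$ implies $\sigma^j\bs\notin\cB$. Thus, for $\omega\in A_n$,
\[ Y_k(\bs,\omega)\le\#\{0\le i<k\mid\sigma^{ir}\bs\in\cB'\setminus\cB\}. \]
The right side has expectation at most $\eta k/4$, so it is at most $\eta k$ with probability at least $3/4$. We conclude that $p_k\ge\frac12e^{-\eta k/2}$ for large $k$, which contradicts \eqref{eq:upper}.
\end{proof}

\subsection{The complement of a Kazhdan factor}\label{subsec:kazhdan}

\begin{prop}\label{prop:kazhdan}
Let $\Lambda=\G_1\times\G_2$ be a finitely generated uniform lattice in a tdlc group $G$. If $\G_1$ has property~{\rm(T)} and fills $G$, then $\G_2$ is finite.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:HF}(2), $\G_2$ has property~(T). After factoring out the normal core of a compact open subgroup that meets $\Lambda$ trivially, we may assume that $G$ is second countable.

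We first arrange ergodicity. The group $R=\Res_G(\G_1)$ is normalized by $\Lambda$. Let $L$ be the closure of $R\Lambda$, so that $R$ is normal in $L$ and $\Lambda$ is a uniform lattice in $L$. Since $\G_1$ fills $G$, Theorem~\ref{thm:reid}(1) shows that $R\G_1$ is cobounded in $G$, and hence in $L$. Using Theorem~\ref{thm:reid}(3), we obtain:
\begin{equation}\label{eq:fills}
\text{every open subgroup of $L$ containing $\G_1$ contains $R$ and has finite index.}
\end{equation}
By Lemma~\ref{lem:mautner} and \eqref{eq:fills}, a $\G_1$-invariant function in $L^2(L/\Lambda)$ is $R$-invariant. It is therefore a function on $L/R$ that is right-invariant under the dense image of $\Lambda$, and so it is constant. Thus $\G_1$ acts ergodically on $L/\Lambda$.

Suppose that $\G_2$ is infinite, and fix a compact open subgroup $U\le L$. For a closed normal subgroup $A$ of $L$, the image of $\G_2$ in $L/A$ is bounded exactly when $UA$ contains a finite-index subgroup of $\G_2$. Such a subgroup is finitely generated, and $U\overline{\bigcup A_\alpha}=\bigcup UA_\alpha$ for every chain $(A_\alpha)$. By Zorn's lemma, $L$ has a quotient $L'$ in which the image $\G_2'$ of $\G_2$ is unbounded, but becomes bounded in every proper quotient. We record three properties of $L'$.
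\begin{itemize}
\item[(a)] No non-trivial closed normal subgroup $A$ centralizes $\G_2'$. Indeed, $\G_2'\subseteq KA$ for a compact set $K$, so Corollary~\ref{cor:usakov}(2) would make $\G_2'$ bounded.
\item[(b)] No non-trivial closed normal subgroup $A$ is locally elliptic. Otherwise $\overline{\G_2'A}$, whose quotient by $A$ is compact, would be locally elliptic, and $\G_2'$ would be bounded.
\item[(c)] $\G_1$ normalizes no compact open subgroup of $L'$. Otherwise its image would be cobounded by \eqref{eq:fills}, and Corollary~\ref{cor:usakov}(2) would again make $\G_2'$ bounded.
\end{itemize}

Take $H=\G_1$. Apply Lemma~\ref{lem:dense} in $L$ and, using (c), Lemma~\ref{lem:nontrivial} in $L'$. We obtain a sequence $\bs$ such that $U^+(\bs)\Lambda$ is dense in $L$ and the contraction group $N=\Con(\bs)$, formed in $L'$, is non-trivial.

Let $Q\le L$ be the preimage of the normalizer of $N$. It is closed, and by Lemma~\ref{lem:con} it contains $\G_2$ and $U^+(\bs)$. Since $\Lambda$ normalizes $\G_2$, we have $g\G_2g^{-1}\le Q$ for all $g\in U^+(\bs)\Lambda$. By density this holds for all $g\in L$. So the closed normal closure $M$ of $\G_2'$ in $L'$ normalizes $N$.

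Now $M\cap N$ lies in the locally elliptic radical of $M$. This radical is normal in $L'$, so it is trivial by (b). As $M$ and $N$ normalize each other, $[M,N]\le M\cap N=\{1\}$. The centralizer of $M$ is therefore a non-trivial closed normal subgroup of $L'$, which contradicts (a).
\end{proof}

\section{Commuting normal subgroups}

We first treat a normal subgroup of a lattice that is already known to be cocompact in an open subgroup.

\begin{prop}\label{prop:commute}
Let $\Lambda$ be a finitely generated uniform lattice in a tdlc group $G$. Let $\Sigma$ and $\Delta$ be finitely generated normal subgroups of $\Lambda$ with $[\Sigma,\Delta]=\{1\}$, and suppose $\Sigma$ is cocompact in an open subgroup $F\le G$. Then there are a finite-index open subgroup $G_0\ge\Lambda$ and closed normal subgroups $M,N,W$ of $G_0$ such that $\Sigma$ is a uniform lattice in $M$, $\Delta\le N$, $W$ is compact, and $[M,N]\le W$.
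\end{prop}
\begin{proof}
For $\lambda\in\Lambda$, the open subgroup $F\cap\lambda F\lambda^{-1}$ contains $\Sigma$, so it has finite index in both $F$ and $\lambda F\lambda^{-1}$. Replacing $G$ by the commensurator of $F$, which is open and contains $\Lambda$, we may assume that $G$ commensurates $F$.

Write $G$ as a finite union of double cosets $Fg_i\Lambda$. There is a finite-index characteristic subgroup $\Sigma'\le\Sigma$ with $g_i\Sigma'g_i^{-1}\le F$ for all $i$. Then every conjugate of $\Sigma'$ lies in $F$. So the closed normal closure $M_1$ of $\Sigma'$ lies in $F$ and contains $\Sigma'$ cocompactly. The image of $\Sigma$ in $G/M_1$ is finite and is normalized by the image of $\Lambda$. By Corollary~\ref{cor:usakov}(1), it lies in a compact normal subgroup $M_2/M_1$. Thus $\Sigma$ is a uniform lattice in the closed normal subgroup $M_2$ of $G$.

Let $T$ be a finite symmetric generating set of $\Delta$, and let $B=\{[t,x]\mid t\in T,\ x\in M_2\}$. Since $[t,xy]=[t,x]$ for $y\in\Sigma$, the set $B$ is compact. The identity
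\[ x[t,y]x^{-1}=[t,x]^{-1}[t,xy] \]
shows that all $M_2$-conjugates of elements of $B$ lie in $B^{-1}B$. Let $J$ be the closed subgroup that they generate. By Theorem~\ref{thm:usakov}, applied in $M_2$, the group $\Per(J)$ is compact and open in $J$. Since $tjt^{-1}=[t,j]j$, the group $\Delta$ normalizes $J$, and it acts trivially on $M_2/J$. So $J$ is the closure of $[\Delta,M_2]$, which is normalized by $\Lambda$. By Corollary~\ref{cor:usakov}(1), $\Per(J)$ lies in a compact normal subgroup $W_1$ of $G$.

Let $M$ be the subgroup of elements of $M_2$ that commute with $\Delta$ modulo $W_1$. It contains $\Sigma$ and is normalized by $\Lambda$. It is open in $M_2$, because each map $x\mapsto[t,x]$ is continuous from $M_2$ to $J$ and $\Per(J)$ is open in $J$.

We claim that the normalizer $G_0$ of $M$ is open. Choose a compact open subgroup $V\le G$ with $V\cap M_2\le M$. The group $M$ is compactly generated, so it is generated by $V\cap M_2$ and finitely many elements $x_i$. The group $V$ normalizes $V\cap M_2$, and $[v,x_i]\in V\cap M_2$ for all $i$ and all $v$ in a sufficiently small open subgroup of $V$. This subgroup normalizes $M$, which proves the claim.

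Since $G_0$ contains $\Lambda$, it has finite index. Take $W=W_1\cap G_0$, and let $N$ be the subgroup of elements of $G_0$ that commute with $M$ modulo $W$.
\end{proof}

\begin{thm}\label{thm:fill}
Let $\G_1\times\G_2$ be a finitely generated uniform lattice in a tdlc group $G$. If $\G_1$ fills $G$, then $\G_2\le B(G)$, and $\G_2$ is virtually abelian.
\end{thm}
\begin{proof}
First assume that $\G_2$ is cocompact in an open subgroup of $G$. Apply Proposition~\ref{prop:commute} with $\Sigma=\G_2$ and $\Delta=\G_1$. If $U\le G_0$ is a compact open subgroup, then $UN$ is open and contains $\G_1$, so it has finite index. Hence $G=KN$ for a compact set $K$, and the conjugacy class of $b\in\G_2$ lies in $KWbK^{-1}$. Thus $\G_2\le B(G)$. The finitely generated group $\G_2$ is discrete, so its own conjugacy classes are finite and its center has finite index. This proves the theorem in this special case.

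For the general case, let $E$ be a reduced envelope of $\G_2$ in $G$, and let $\Delta_1=\G_1\cap E$. Let $E'$ be a reduced envelope of $\Delta_1$ in $E$, and let $\Delta_2=\G_2\cap E'$. By Lemma~\ref{lem:envelope}, we have finitely generated uniform lattices
\[ \G_1\times\G_2\le G,\qquad \Delta_1\times\G_2\le E,\qquad \Delta_1\times\Delta_2\le E'. \]
The three ambient groups are filled by $\G_1$, $\G_2$ and $\Delta_1$, respectively.

By Proposition~\ref{prop:HF}(1), applied in $G$, the group $\G_2$ has property $H_F$. By Proposition~\ref{prop:HF}(2), applied in $E$, the group $\Delta_1$ has property~(T). By Proposition~\ref{prop:kazhdan}, applied in $E'$, the group $\Delta_2$ is finite.

So $\Delta_1$ is cocompact in the open subgroup $E'$ of $E$. The special case, applied in $E$ with the factors exchanged, shows that $\Delta_1$ is virtually abelian. Since $\Delta_1$ has property~(T), it is finite. Hence $\G_2$ is cocompact in $E$, and the special case applies to $G$.
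\end{proof}

\begin{lemma}\label{lem:central}
Let $\G_1\times\G_2$ be a finitely generated uniform lattice in a tdlc group $G$. There are a finitely generated central subgroup $C\le\G_2$, an open subgroup $O\le G$ containing $\G_1\times C$ as a uniform lattice, and a compact normal subgroup $W$ of $O$ with $[O,C]\le W$.
\end{lemma}
\begin{proof}
Let $E$ be a reduced envelope of $\G_1$. By Lemma~\ref{lem:envelope} and Theorem~\ref{thm:fill}, the group $\G_2\cap E$ lies in $B(E)$ and has a finite-index subgroup $Z\cong\Z^d$. Let $J$ be the closed normal closure of $Z$ in $E$. By Theorem~\ref{thm:usakov}, $W=\Per(J)$ is compact and $J/W$ is discrete. So each element of $Z$ has a finite conjugacy class in $E/W$. Therefore the subgroup $O$ of elements of $E$ that commute with $Z$ modulo $W$ is open and of finite index in $E$. It contains $W$, and it contains $\G_1\times Z$ as a uniform lattice.

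Let $C$ be the intersection of $Z$ with the center of $\G_2$. It remains to show that $C$ has finite index in $Z$. Let $p:\G_1\times Z\to Z\le\R^d$ be the projection. Using Notation~\ref{nota:cocycle} for the lattice $\G_1\times Z\le O$, define
\[ \tau:O\to\R^d,\qquad \tau(g)=\int_\Omega p\bigl(c(g,\omega)\bigr)\,dm(\omega). \]
The map $\tau$ is a homomorphism that is bounded on compact sets, so its kernel is open. For $z\in Z$, the element
\[ c(z,\omega)z^{-1}=\phi(z\omega)^{-1}\,[z,\phi(\omega)]\,\phi(\omega) \]
lies in a bounded, hence finite, subset of $\G_1\times Z$ that is independent of $z$ and $\omega$. So the homomorphism $z\mapsto\tau(z)-z$ is bounded, and $\tau$ restricts to the identity on $Z$.

Let $b\in\G_2$. The homomorphism $g\mapsto\tau(bgb^{-1})-\tau(g)$ is defined on $O\cap b^{-1}Ob$. Its kernel is open and contains $\G_1$. Since $\G_1$ fills $E$, the kernel has finite index, so the homomorphism is zero. Consequently $bzb^{-1}=z$ for all $z\in Z\cap b^{-1}Zb$. This subgroup has finite index in $Z$, because $b$ commensurates $E$. As $\G_2$ is finitely generated, $C$ has finite index in $Z$.
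\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
By Lemma~\ref{lem:central}, there are finitely generated central subgroups $C_i\le\G_i$ such that $\Sigma_1=\G_1\times C_2$ and $\Sigma_2=C_1\times\G_2$ are cocompact in open subgroups of $G$. These are commuting normal subgroups of $\Lambda$. Apply Proposition~\ref{prop:commute} to $(\Sigma,\Delta)=(\Sigma_1,\Sigma_2)$ to obtain $G_0',M',N',W'$. Apply it to $(\Sigma_2,\Sigma_1)$ to obtain $G_0'',M'',N'',W''$. The groups
\[ G_0=G_0'\cap G_0'',\quad N_1=M'\cap G_0,\quad N_2=N'\cap M'',\quad W=W'\cap G_0 \]
have the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
The groups $C_i$ are finite, so $\G_i$ is a uniform lattice in $N_i$ and has finite index in $\Lambda\cap N_i$. Let $G_1=G_0/N_2$ and $G_2=G_0/N_1$. The natural maps $\rho_i:\G_i\to G_i$ have finite kernel, and their images are uniform lattices. The homomorphism $G_0\to G_1\times G_2$ restricts to $\rho_1\times\rho_2$ on $\Lambda$. This restriction is proper and has cocompact image. Since $\Lambda$ is cocompact in $G_0$, the same holds for the homomorphism on $G_0$.
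\end{proof}

\section{Proof of the main theorem}

We can now deduce Theorem~\ref{thm:main}, which we restate.

\begin{thm}
Let $\G_1$ and $\G_2$ be finitely generated groups. Then these two conditions are equivalent.
\begin{enumerate}
\item The groups $\G_1$ and $\G_2$ are graphically discrete.
\item The group $\G_1\times\G_2$ is graphically discrete.
\end{enumerate}
\end{thm}
\begin{proof}
We use the characterizations in Lemma~\ref{lem:gd}. Assume (2). If $\G_1$ is a uniform lattice in a tdlc group $G_1$, then $G_1\times\G_2$ has a compact open normal subgroup, and hence so does $G_1$. By symmetry, (1) holds.

Assume (1), and let $\Lambda=\G_1\times\G_2$ be a uniform lattice in a tdlc group $G$. We first show that each factor normalizes a compact open subgroup of $G$. Let $C$, $O$ and $W$ be as in Lemma~\ref{lem:central}. The subgroup $CW$ is closed and normal in $O$, and it contains $C$ cocompactly. So the map $\G_1\to O/CW$ has finite kernel, and its image is a uniform lattice. Since $\G_1$ is graphically discrete, $O/CW$ has a compact open normal subgroup $Q/CW$.

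The group $C$ is cocompact in $Q$ and central modulo $W$. Hence $Q$ is compactly generated, and the $Q$-conjugates of a compact generating set form a bounded set. By Theorem~\ref{thm:usakov}, $U_1=\Per(Q)$ is a compact open subgroup of $G$, and it is normalized by $\G_1$. In the same way, $\G_2$ normalizes a compact open subgroup $U_2$.

Now let $G_0$, $N_1$, $N_2$ and $W$ be as in Theorem~\ref{thm:split}. The compact group $(U_i\cap N_i)W$ is normalized by $\G_i$. It is also normalized by the other factor, since $[N_1,N_2]\le W$. By Corollary~\ref{cor:usakov}(1), both of these compact groups lie in a compact normal subgroup $W'$ of $G_0$.

The images of $N_1$ and $N_2$ in $G_0/W'$ are discrete normal subgroups, so each of their elements has an open centralizer. As $\Lambda$ is finitely generated, its image centralizes a compact open subgroup of $G_0/W'$. The preimage of this subgroup is a compact open subgroup of $G$ normalized by $\Lambda$. By Corollary~\ref{cor:usakov}(1), it lies in a compact normal subgroup of $G$, which is necessarily open. Thus (2) holds.
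\end{proof}

\begin{remark}\label{rem:sharp}
Each auxiliary subgroup in Theorem~\ref{thm:split} is needed. The subgroup $G_0$ is needed because $G$ may exchange the two factors. The subgroup $W$ is needed for $G=(\Z/2\Z)^\Lambda\rtimes\Lambda$ when both factors are infinite, since then $[[K,\G_1],\G_2]\neq\{1\}$ for every open subgroup $K\le(\Z/2\Z)^\Lambda$.

For the central subgroups, let $F$ be the free group of rank two, let $X$ be its Cayley tree, and let $\psi:F\to\Z$ be a surjective homomorphism. In $G=\Aut(X)\times\Z$, let $\G_1$ be the graph of $\psi$ and let $\G_2=\{1\}\times\Z$. The group $\Aut(X)$ has a simple subgroup $A$ of index two \cite{tits}, and every finite-index subgroup $G_0\le G$ contains $A$. A normal subgroup of $G_0$ that contains $\G_1$ also contains $[A,\G_1]=A$, so it has finite index in $G$. In this example $C_2$ must be infinite.
\end{remark}

\end{document}
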